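\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Spec}{\operatorname{Spec}}
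\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GKF}{\mathrm{GKF}}

\begin{document}

\begin{center}
{\LARGE\bf Deformations and the GKF class\\[3mm]
of families of holomorphically\\[3mm] symplectic surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In 1972, Gelfand, Kalinin and Fuks found an exotic class of degree 7 in
the cohomology of formal Hamiltonian vector fields on the plane, and asked
whether it can be non-zero as a characteristic class. We solve this problem
for algebraic families: the class is non-zero in the relative de Rham
cohomology of a smooth family of symplectic surfaces over a smooth
quasi-projective base. Its product with a suitable volume form of the base
is non-zero in the singular cohomology of the total space. More generally,
we realize all Gelfand--Fuks classes of divergence-free vector fields, in
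every dimension. The families are obtained by extending an infinitesimal
deformation of the affine space over a base where all obstructions vanish,
and algebraizing the result. The problem for foliations without parameters
remains open.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Gelfand--Fuks classes of algebraic families}

Let $\hg$ be the Lie algebra of formal divergence-free vector fields on
$\C^m$, $m\geq 2$. For $m=2$ this is the algebra of formal Hamiltonian
vector fields on the plane. The continuous cohomology $H^*(\hg)$, called
{\bf the Gelfand--Fuks cohomology}, carries an additional grading by
{\bf weight}, which comes from the dilations of $\C^m$.

This cohomology gives characteristic classes whenever an object is glued
from volume-preserving charts. Foliations with a transverse volume form are
the classical example (\cite{BH}). In algebraic geometry the corresponding
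object is a {\bf unimodular family}, that is, a smooth morphism $X\to S$ of
relative dimension $m$ with a volume form along the fibers. The formal
geometry of Gelfand and Kazhdan (\cite{GK}; see \cite{BK} for the algebraic
setting) produces homomorphisms
\[
\chi:\ H^*(\hg,\mathfrak{sl}_m)\longrightarrow H^*_{dR}(X/S),\qquad
\chi:\ H^*(\hg)\longrightarrow H^*_{dR}(\Fr/S),
\]
where $\Fr\to X$ is the bundle of vertical frames of volume one.

In the Hamiltonian case, the relative classes of non-positive weight are
polynomials in the symplectic class and the Pontryagin classes
(\cite{GKF}). The classes of positive weight are called {\bf exotic}. They
were found by computer, and no geometric construction of them is known. We
show that all classes in $H^*(\hg)$ occur on smooth algebraic varieties.

\medskip
\noindent{\bf Theorem A} (Theorem \ref{thm_dR}).
Any finite-dimensional subspace of $H^*(\hg)$ is mapped injectively to
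$H^*_{dR}(\Fr/S)$ for some unimodular family $X\to S$, where $X$ and $S$ are
smooth and quasi-projective.
\medskip

The product of a closed relative form with a holomorphic volume form of the
base is a closed form on the total space. This turns $\chi$ into a
topological invariant, which is also non-trivial.

\medskip
\noindent{\bf Theorem B} (Theorem \ref{thm_top}).
Let $c\in H^k(\hg)$, $k>0$, be a non-zero class of pure weight. Then one can
choose the family as above, and a nowhere vanishing algebraic top form $\mu$
on $S$, in such a way that $\mu\wedge\chi(c)$ is non-zero in the singular
cohomology $H^{\dim S+k}(\Fr,\C)$.
\medskip

The main difficulty is the smoothness of the base. A Gelfand--Fuks cochain
depends on finitely many jets, so it can be detected on an infinitesimal
deformation of $\C^m$ over a non-reduced projective scheme $Y$
(Subsection \ref{sub_Y}). Extension of this deformation to a smooth ambient
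variety meets infinitely many obstructions, which lie in the second
cohomology of coherent sheaves. These obstructions have to be removed, while
the characteristic classes, which lie in the higher cohomology of similar
sheaves, have to survive.

For compact holomorphically symplectic manifolds, deformations can be
constructed order by order once $H^2(\cO)$ is controlled by a
Hodge-theoretic assumption (\cite{KV,KuV}). We also proceed order by order,
but we control $H^2$ by changing the base. We replace $Y$ by a divisor $D$,
and embed $D$ into a smooth variety with very positive conormal bundle. Then
the obstructions vanish by Serre's theorem. The same positivity allows us to
contract a subvariety of the resulting formal scheme to an isolated singular
point, and Artin's theorems make the family algebraic.

\subsection{Gelfand--Kalinin--Fuks class}

For $m=2$, the first exotic class is {\bf the Gelfand--Kalinin--Fuks class}
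\[
\GKF\in H^7(\hg,\mathfrak{sl}_2),
\]
which has weight 8. The problem of its non-triviality for transversely
symplectic foliations was posed in \cite{GKF}; see also
\cite[Problem 22]{KM1} and \cite{KM2}. Further exotic classes were found by
Perchik \cite{P} and Metoki \cite{Me}.

Kontsevich \cite{Kon} considered the subalgebra $\hg^0$ of vector fields
vanishing at the origin. He mapped its cohomology to the leafwise cohomology
of a foliation, and to the cohomology of the structure sheaf of a
holomorphically symplectic manifold. Kotschick and Morita \cite{KM2} proved
that $\GKF=\eta\wedge\omega$, where $\omega$ is the symplectic class and
$\eta\in H^5(\hg^0,\mathfrak{sl}_2)$. Mikami \cite{Mi} obtained a similar
factorization of Metoki's class. The non-vanishing results of \cite{KM2}
concern polynomials in $\omega$ and $p_1$. As far as we know, neither $\GKF$
nor $\eta$ has been shown to be non-zero on a finite-dimensional manifold, in
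any of these settings.

\medskip
\noindent{\bf Theorem C} (Corollary \ref{cor_GKF}).
There exist a smooth family $X\to S$ of holomorphically symplectic surfaces,
with $X$ and $S$ smooth and quasi-projective, and a volume form $\mu$ on $S$,
such that the classes
\begin{gather*}
\chi(\GKF)\in H^7_{dR}(X/S),\qquad \chi(\eta)\in H^5(X,\cO_X),\\
\mu\wedge\chi(\GKF)\in H^{\dim S+7}(X,\C)
\end{gather*}
are all non-zero.
\medskip

In the language of foliations, the GKF class is non-trivial for holomorphic
Haefliger structures of codimension two which depend on $d$ additional
transverse parameters (Remark \ref{rem_Haefliger}). Our $d$ is large. We do
not settle the question of \cite{GKF} in its original form, which concerns
real foliations and $d=0$.

\section{Preliminaries}

Schemes are separated and of finite type over $\C$, except for those defined
over local rings in Subsection \ref{sub_alg}.

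\subsection{Formal vector fields}

Let $V=\C^m$, with coordinates $x_1,\dots,x_m$. For $w\geq-1$ we put
$N_w=\Sym^{w+1}V^*\otimes V$, and denote by $\g_w\subset N_w$ the space of
divergence-free vector fields. Then $\g=\bigoplus\g_w$ is a graded Lie
algebra, and $\hg=\prod\g_w$.

The Gelfand--Fuks complex is $C=\Lambda^*(\bigoplus\g_w^*)$. Its differential
is determined by the Maurer--Cartan equation
\begin{equation}\label{eq_MC}
d\theta+\tfrac12[\theta,\theta]=0
\end{equation}
for the tautological element $\theta\in\prod\g_w^*\otimes\g_w$. A solution
$\theta$ of \eqref{eq_MC} with coefficients in any commutative DG-algebra
defines a homomorphism from $C$ to this algebra, written
$c\mapsto c(\theta)$.

We give $\g_w^*$ the weight $w$. Then $C=\bigoplus C_w$ as a complex, and
$H^*(\hg)=\bigoplus H^*(\hg)_w$. Since $\dim\g_{-1}=m$, only weights
$w\geq-m$ occur, and a cochain of weight $w$ involves only the spaces
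$\g_{w'}^*$ with $w'\leq w+m$.

\subsection{Characteristic classes of unimodular families}

\begin{definition}
A {\bf unimodular family} over a scheme $T$ is a smooth morphism $X\to T$ of
relative dimension $m$, together with a nowhere vanishing section $v$ of
$\Omega^m_{X/T}$. We do not require it to be proper.
\end{definition}

We recall the construction of $\chi$ (\cite{GK,BK}). Let $J^l\to X$ be the
scheme of $l$-jets of volume-preserving formal charts $\varphi$, from $(V,0)$
to the fibers of $X$. Then $J^1=\Fr$, and the maps $J^{l+1}\to J^l$,
$l\geq1$, are affine bundles. Therefore
$H^*_{dR}(J^l/T)=H^*_{dR}(\Fr/T)$, where $H^*_{dR}$ is the hypercohomology of
the relative de Rham complex.

For a local function $f$ on $X$, the pullback $\varphi^*f$ is a power series
in $x$ whose coefficients are functions on the jet schemes.
{\bf The canonical form} is the $\hg$-valued relative 1-form $\theta$ defined
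by
\begin{equation}\label{eq_canonical}
d(\varphi^*f)+\theta(\varphi^*f)=0\quad\text{for all } f.
\end{equation}
Here $d$ acts on the coefficients, and $\theta$ differentiates in $x$. This
form satisfies \eqref{eq_MC}, and its component of weight $w$ is defined on
$J^{w+2}$. A cocycle $c$ gives a closed relative form $c(\theta)$ on $J^l$
for large $l$, and $\chi(c)$ is the class of this form.

When $c$ is a cocycle relative to $\mathfrak{sl}_m$, the form $c(\theta)$
descends to $J^l/SL_m$, which is a tower of affine bundles over $X$. This
gives the map $H^*(\hg,\mathfrak{sl}_m)\to H^*_{dR}(X/T)$. Both versions of
$\chi$ commute with base change, and they agree after the pullback to $\Fr$.

\subsection{Evaluation along a section}

Let $\n\subset\cO_T$ be the nilradical. Suppose that we are given a section
$\sigma:T_{red}\to J^l$ over the reduced base, and let $\fa$ be the ideal of
its image. Consider the complex $Q_L$ with terms
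\[
Q_L^p=\Omega^p_{J^l/T}\big/\fa^{L-p}\,\Omega^p_{J^l/T},
\]
where $\fa^j=\cO$ for $j\leq0$. We regard it as a complex of sheaves on $T$.

\begin{lemma}\label{lem_Poincare}
If $\n^L=0$, then $\cO_T\to Q_L$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By smoothness, $\sigma$ extends locally to a section over $T$. Choose
relative \'etale coordinates $u_i$ vanishing on this section, so that
$\fa=(\n,u_i)$. The complex $Q_L$ is graded by the total degree in $u_i$ and
$du_i$. Contraction with $\sum u_i\,\partial/\partial u_i$ is well defined on
$Q_L$, and Cartan's formula shows that all parts of positive degree are
acyclic. The part of degree zero is $\cO_T/\n^L=\cO_T$.
\end{proof}

\begin{definition}
Let $c$ be a cocycle of degree $k$. {\bf The value of $c$ along $\sigma$} is
the image $c(X,\sigma)\in H^k(T,\cO_T)$ of $\chi(c)$ under the map
\[
H^k_{dR}(J^l/T)\longrightarrow\mathbb H^k(Q_L)=H^k(T,\cO_T).
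\]
\end{definition}

\begin{claim}\label{cl_finite}
The class $c(X,\sigma)$ commutes with base change. It is determined by
$\sigma$ and by the restriction of $(X\to T,v)$ to an infinitesimal
neighbourhood of the image of $\sigma$ in $X$. The order of this
neighbourhood depends only on $T$ and $c$.
\end{claim}

\begin{proof}
The complexes $Q_L$ and the form $\theta$ are functorial in $T$, which gives
the first assertion. The complex $Q_L$ and the image of $c(\theta)$ in it
depend only on the $L$-th neighbourhood of $\sigma$ in $J^l$. A point of this
neighbourhood is an $l$-jet centered in the $L$-th neighbourhood of the image
of $\sigma$ in $X$. Such a jet factors through the $(L+l)$-th neighbourhood.
\end{proof}

\subsection{Twisted families}

Let $P=\mathbb P^M$, $M\geq 1$, with homogeneous coordinates $z_0,\dots,z_M$,
and let $H=\cO(1)$. We use the same letter $H$ for all pullbacks of this
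bundle. For a scheme $T$ over $P$, put
$T^\times=T\times_P(\C^{M+1}\setminus0)$. The bundle $H$ is trivialized on
$T^\times$, and
\[
H^k(T^\times,\cO)=\bigoplus_{w\in\mathbb Z}H^k(T,H^w).
\]

\begin{definition}
A {\bf twisted family} over $T$ is a smooth morphism $X\to T$ of relative
dimension $m$ with a nowhere vanishing section of
$\Omega^m_{X/T}\otimes H^{-m}$.
\end{definition}

In this situation $X^\times\to T^\times$ is a unimodular family. The basic
example is the total space $V_H$ of $V\otimes H^{-1}$ over $P$. Its functions
and its vertical divergence-free vector fields form the sheaves
\[
\bigoplus_{j\geq0}\Sym^jV^*\otimes H^j\qquad\text{and}\qquad
\g_H=\bigoplus_{w\geq-1}\g_w\otimes H^w .
\]

Let $\cG_T=\exp(\n\otimes\g_H)$. This is the sheaf of volume-preserving
automorphisms of $V_H\times_PT$ which are the identity over $T_{red}$.

\begin{definition}
A {\bf deformation of $V_H$ over $T$} is the twisted family $X_T$ associated
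with a $\cG_T$-torsor.
\end{definition}

The standard chart at the origin of $V$ gives a section $\sigma$ over
$T^\times_{red}$. We abbreviate $c(X_T^\times,\sigma)$ to
$c(X_T)\in H^k(T^\times,\cO)$.

\section{Infinitesimal deformations of the affine space}

In this section and the next one we fix $M\geq1$ and $w_0\geq0$. We are
interested in the classes of degree $k\leq M$ and of weight
$-m\leq w\leq w_0$. Put $\kappa=w_0+2M$.

\subsection{A thickening of the projective space}\label{sub_Y}

The following construction is an infinitesimal version of the approximation
of a classifying space by free quotients of open sets in representations
(\cite{T}). The passage from a Maurer--Cartan element to a torsor is the
usual one (\cite{GM}).

\begin{proposition}\label{prop_Y}
There exist a scheme $Y$, finite and flat over $P$, and a deformation $X_Y$
of $V_H$ over $Y$, with the following properties.
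\begin{description}
\item[(a)] Locally on $P$, the algebra $\cO_Y$ is the quotient of
$\cO_P[\xi_1,\dots,\xi_h]$ by all monomials of order greater than $\kappa$.
Here the variables $\xi_i$ are given fixed positive integer orders.
\item[(b)] For $k\leq M$ and $w\leq w_0$, the map $c\mapsto c(X_Y)$ embeds
$H^k(\hg)_w$ into $H^k(Y,H^w)$.
\end{description}
\end{proposition}

\begin{proof}
{\bf Step 1.} We construct a sheaf of DG-algebras on $P$. Put $b=2\kappa+1$
and $E=(H^{-b})^{\oplus(M+1)}$, and let $\varepsilon:E\to\cO_P$ be the
surjection $(z_0^b,\dots,z_M^b)$. Consider the free graded commutative
$\cO_P$-algebra generated by the bundles
\[
\g_w^*\otimes H^{-w}\ \text{ in degree }1,\qquad
N_w^*\otimes H^{-w}\otimes E\ \text{ in degree }0\qquad(w\geq-1).
\]
Let $\theta$ and $\psi$ be the tautological elements corresponding to these
two sets of generators. We view $\psi$ as a power series in $x$ with values
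in $V\otimes H^{-1}\otimes E^*$; vector fields act on it componentwise.
Define an $\cO_P$-linear differential by
\begin{equation}\label{eq_d}
d\theta=-\tfrac12[\theta,\theta],\qquad
d\psi=-\theta(x\otimes\varepsilon+\psi).
\end{equation}
Since $\frac12[\theta,\theta]=\theta\circ\theta$, we have $d^2=0$.

Give the generators with index $w$ the {\bf order} $w+2$, and let $F^a$ be
the span of the monomials of order at least $a$. The term
$\theta(x\otimes\varepsilon)$ in \eqref{eq_d} preserves the order, and the
other terms raise it by 2. Denote by $\cC$ the quotient of our algebra by
$F^{\kappa+1}$. It is a DG-algebra, locally free of finite rank over $\cO_P$.

{\bf Step 2.} The differential of $\gr_F\cC$ is induced by the maps
\[
N_w^*\otimes H^{-w}\otimes E\longrightarrow\g_w^*\otimes H^{-w},
\]
given, up to sign, by $\varepsilon$ and the restriction to $\g_w\subset N_w$.
These maps are surjective. Let $\Phi$ be the sum of their kernels. Locally,
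$\gr_F\cC$ is the part of order $\leq\kappa$ in the tensor product of
$\Sym\Phi$ and a polynomial de Rham complex. Hence its cohomology sheaves
vanish in positive degrees, and its $\mathcal H^0$ is the part of order
$\leq\kappa$ in $\Sym\Phi$.

Put $\cB=\ker(d:\cC^0\to\cC^1)$ and $Y=\Spec_P\cB$. The filtration is finite,
so $\cB\to\cC$ is a filtered quasi-isomorphism, and $\gr_F\cB$ is the
truncation of $\Sym\Phi$. Lifting a local homogeneous basis of $\Phi$ to
$\cB$, we obtain (a). The nilradical of $\cB$ is $F^1\cB$.

{\bf Step 3.} Consider the local sections $g$ of
$\exp(F^1\cC^0\otimes\g_H)$, viewed as polynomial maps $x\mapsto g(x)$, which
satisfy
\begin{equation}\label{eq_gauge}
dg+\theta(g)=0 .
\end{equation}
Solutions exist locally on $P$. Indeed, for any $g$ the element
$\theta_g=-(D_xg)^{-1}dg$ is divergence-free and satisfies \eqref{eq_MC}.
Suppose that $\theta_g\equiv\theta$ modulo $F^a$; this holds for $a=1$. By
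\eqref{eq_MC}, the difference $\theta-\theta_g$ is closed in
$\gr^a_F\cC\otimes\g_H$. By Step 2 it is locally equal to $-d\zeta$ modulo
$F^{a+1}$, with $\zeta\in F^a\cC^0\otimes\g_H$. Replacing $g$ by
$g\circ\exp\zeta$, we pass from $a$ to $a+1$.

Two solutions $g,g'$ differ by a map $g'\circ g^{-1}$ with $d$-closed
coefficients, that is, by a section of $\cG_Y$. Thus the solutions form a
$\cG_Y$-torsor. Let $X_Y$ be the associated deformation.

The local solutions glue to a trivialization of $X_Y$ over $\Spec\cC^0$. Over
$Y^\times$ this gives a $\cC^0$-valued point of $J^l$, equal to $\sigma$
modulo $F^1$. It induces a $\cB$-linear homomorphism of DG-algebras from
$\Omega^*_{J^l/Y^\times}$ to the pullback of $\cC$. This homomorphism maps
$\fa^{L-p}\Omega^p$ to $F^L$, so it factors through $Q_L$ for $L>\kappa$. By
\eqref{eq_canonical} and \eqref{eq_gauge}, it maps the canonical form to
$\theta$. We conclude that, for a cocycle $c$ of weight $w$, the class
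$c(X_Y)$ is the class of the global section $c(\theta)$ in
\[
\mathbb H^k(P,\cC\otimes H^w)=H^k(Y,H^w).
\]

{\bf Step 4.} It remains to show that this class is non-zero when $c$ is not
a coboundary. Let $\cA\subset\cC$ be the subalgebra generated by the
components of $\theta$. The complex $\cA\otimes H^w$ has a direct summand
$(C_w/F^{\kappa+1})\otimes\cO_P$. A cochain of weight $w$ and degree $k$ has
order $w+2k$, which is at most $\kappa$ in our range. Therefore,
$H^k(\hg)_w$ embeds into $\mathbb H^k(\cA\otimes H^w)$.

The terms of $(\cC/\cA)\otimes H^w$ are placed in non-negative degrees. They
are sums of line bundles $H^{w-w'-pb}$, where $p\geq1$ is the number of
generators of degree 0 in a monomial, and $w'\geq-\kappa$ is the sum of the
indices of all its generators. These line bundles are negative, so they have
no cohomology below degree $M$. Hence
$\mathbb H^{k-1}((\cC/\cA)\otimes H^w)=0$ for $k\leq M$, and
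$\mathbb H^k(\cA\otimes H^w)$ embeds into $\mathbb H^k(\cC\otimes H^w)$. This
proves (b).
\end{proof}

\subsection{Reduction to a divisor}

The scheme $Y$ is far from being a local complete intersection. We replace it
by a Cartier divisor without losing the relevant cohomology.

\begin{proposition}\label{prop_D}
There exist a smooth variety $Z$ of dimension $M+1$, affine over $P$, a
connected effective Cartier divisor $D\subset Z$, finite over $P$, and a
$P$-morphism $D\to Y$, such that the maps
\[
H^k(Y,H^w)\longrightarrow H^k(D,H^w)
\]
are injective for $k\leq M$ and $-m\leq w\leq w_0$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Embed $Y$ into the vector bundle $Z_0=\Spec_P\Sym(F^1\cB)$, and
let $n$ be the rank of this bundle. Locally, its fiber coordinates
$[\xi^\alpha]$ are indexed by the non-constant monomials of order at most
$\kappa$. Pass to the coordinates $\xi_i=[\xi_i]$ and
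$[\xi^\alpha]-\xi^\alpha$, $|\alpha|\geq2$, and give the latter the order
$\kappa+1$. Then the pair $(Z_0,Y)$ becomes, locally on $P$, the product of
an open set of $P$ with $(\C^n,\Spec\cO/I)$. Here $I$ is the ideal spanned by
all monomials of order greater than $\kappa$.

Let $\rho:Z_1\to Z_0$ be the functorial principalization of the ideal of $Y$
(\cite[Theorem 3.35]{Kol}). The variety $Z_1$ is smooth, $\rho$ is projective
and is an isomorphism outside $Y$, and the scheme-theoretic preimage $D_1$ of
$Y$ is a Cartier divisor. Principalization commutes with smooth morphisms, so
$\rho$ respects the local product structure. In particular, all fibers of the
projective morphism $D_1\to P$ have dimension $n-1$.

{\bf Step 2.} We claim that $R\rho_*\cO_{D_1}=\cO_Y$. Since
$R\rho_*\cO=\cO$, it suffices to identify $R\rho_*\cO(-D_1)$ with the ideal
of $Y$. This is a local statement. By the projection formula,
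$R\rho_*\cO(-D_1)$ does not depend on the smooth model on which the ideal
becomes invertible. Thus we may compute it on a toric model over $\C^n$.

On this model $\cO(-D_1)$ is globally generated, and its higher cohomology
vanishes by Demazure's theorem (\cite[Theorem 9.2.3]{CLS}). Its sections are
spanned by the monomials in the Newton polyhedron of $I$. The order is at
least $\kappa+1$ on this polyhedron, so these monomials span $I$. This proves
the claim. We obtain $H^k(D_1,H^w)=H^k(Y,H^w)$; in particular, $D_1$ is
connected.

{\bf Step 3.} Fix a projective embedding of $Z_1$, with hyperplane bundle
$\mathcal L$. For $i=1,\dots,n-1$, let $Z_{i+1}$ and $D_{i+1}$ be the
intersections of $Z_i$ and $D_i$ with a general hypersurface of large degree
$a$. Then $Z_{i+1}$ is smooth, and $D_{i+1}$ is a Cartier divisor in it.

Containing a given variety of positive dimension imposes at least $a+1$
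conditions on a hypersurface. When $a+1>\dim P$, a general hypersurface
therefore contains no positive-dimensional component of any fiber of
$D_i\to P$. By induction, the fibers of $D_i\to P$ have dimension at most
$n-i$.

The scheme $D_i$ is projective and Cohen--Macaulay, of pure dimension
$M+n-i>M$. Serre duality and Serre vanishing give
$H^k(D_i,H^w\otimes\mathcal L^{-a})=0$ for $k\leq M$, for our finite set of
weights, and for large $a$. Hence the maps
$H^k(D_i,H^w)\to H^k(D_{i+1},H^w)$ are injective. The vanishing for $k=1$ and
$w=0$ shows that $D_{i+1}$ is connected.

Put $D=D_n$, and let $Z$ be the component of $Z_n$ containing it. The map
$Z\to Z_0$ is proper with finite fibers, so $Z$ is affine over $P$.
\end{proof}

Let $X_D$ be the pullback of $X_Y$ to $D$. Propositions \ref{prop_Y} and
\ref{prop_D}, together with Claim \ref{cl_finite}, give the following.

\begin{corollary}\label{cor_D}
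For $k\leq M$ and $w\leq w_0$, the map $c\mapsto c(X_D)$ embeds $H^k(\hg)_w$
into $H^k(D,H^w)$. \qed
\end{corollary}

\section{Deformations over a smooth base}

\subsection{Vanishing of the obstructions}\label{sub_W}

The bundle $H$ is ample on $Z$ and on $D$. From now on $\n$ is the nilradical
of $\cO_D$, and $\gr^a=\n^a/\n^{a+1}$. By Serre's theorem there is $e_0\geq0$
such that
\begin{equation}\label{eq_Serre}
H^i(D,\gr^a\otimes H^t)=0\qquad\text{for all } i>0,\ a\geq0,\ t\geq e_0 .
\end{equation}

Let $s$ be the canonical section of $\cO_Z(D)$. Choose $e>e_0$ so large that
$\cO_Z(D)\otimes H^e$ is generated by global sections $f_1,\dots,f_r$. Let
$y_1,\dots,y_r$ be the tautological sections of $H^{-e}$ on the total space
of $(H^{-e})^{\oplus r}$ over $Z$. Define $W$ in this total space by the
equation
\begin{equation}\label{eq_W}
f_1y_1+\dots+f_ry_r=s .
\end{equation}
This is a variant of Jouanolou's device \cite{J}, with $s$ in place of the
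constant 1.

The variety $W$ is an affine bundle over $Z$, hence it is smooth, of
dimension $M+r$. The zero scheme of $y_1,\dots,y_r$ in $W$ is $D$. It has
codimension $r$, so the $y_i$ form a regular sequence. If $\cJ$ is the ideal
of $D$ in $W$, then
\begin{equation}\label{eq_conormal}
\cJ^j/\cJ^{j+1}\ \text{ is a direct sum of copies of }\ \cO_D\otimes H^{je}.
\end{equation}
Denote by $D^{(j)}\subset W$ the subscheme defined by $\cJ^{j+1}$.

\begin{proposition}\label{prop_ext}
The deformation $X_D$ extends to a compatible system of deformations
$X_{D^{(j)}}$ of $V_H$, $j\geq0$.
\end{proposition}

\begin{proof}
The homomorphism $\cG_{D^{(j)}}\to\cG_{D^{(j-1)}}$ is surjective, with kernel
$\cJ^j/\cJ^{j+1}\otimes\g_H$. Filtering this kernel by the powers of $\n$, we
decompose the homomorphism into finitely many central extensions. By
\eqref{eq_conormal}, their kernels are direct sums of sheaves
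$\gr^a\otimes H^{je+w}$, with $j\geq1$ and $w\geq-1$. The obstruction to
lifting a torsor along a central extension lies in $H^2$ of the kernel. Since
$je+w\geq e_0$, these groups vanish by \eqref{eq_Serre}.
\end{proof}

\subsection{Algebraization}\label{sub_alg}

We use three theorems of Artin.

\begin{theorem}[Artin]\label{thm_Artin}\
\begin{description}
\item[(a)] Let $\widehat A$ be a complete Noetherian local normal
$\C$-algebra with residue field $\C$ and regular punctured spectrum. Then
$\widehat A$ is the completion of the henselian local ring $A$ of a complex
variety at a closed point (\cite[Theorem 3.8]{A1}).
\item[(b)] For such $A$, a proper morphism to $\Spec\widehat A$ which is an
isomorphism over the punctured spectrum is obtained by base change from a
proper algebraic space over $A$ with the same property
(\cite[Theorem 3.2]{A2}).
\item[(c)] For a functor on $A$-algebras which commutes with filtered
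colimits, every $\widehat A$-point is congruent to an $A$-point modulo any
prescribed power of the maximal ideal (\cite[Theorem 1.12]{A1}).
\end{description}
\end{theorem}

Let $\Sigma\subset X_D$ be the zero section over $D_{red}$.

\begin{proposition}\label{prop_alg}
For every $L$ there is a twisted family $X\to W$, with $X$ quasi-projective,
and an embedding $\Sigma\subset X\times_WD$, with the following property. The
$L$-th neighbourhoods of $\Sigma$ in $X\times_WD$ and in $X_D$ are isomorphic
over $D$, compatibly with the volume forms.
\end{proposition}

\begin{proof}
Let $\fX$ be the formal completion of the system $X_{D^{(j)}}$ along
$\Sigma$. Locally it is the completion of the smooth variety $W\times_PV_H$
along $\Sigma$. Thus $\fX$ is a connected regular Noetherian formal scheme.
It comes with a morphism $\pi:\fX\to W$ and a nowhere vanishing section
\[
v\in H^0\big(\fX,\ K_\fX\otimes\pi^*(K_W^{-1}\otimes H^{-m})\big).
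\]

{\bf Step 1.} We show that finitely many sections of $H^{-1}$ generate an
ideal of definition of $\fX$.

Let $\fa=(\n,x)$ be the ideal of $\Sigma$ in $X_D$. Filter $\fa^q$ by its
intersections with the ideals $\n^a\cO_{X_D}$. As sheaves on $D$, the graded
pieces are
\[
\gr^a\otimes\bigoplus_{j\geq q-a}\Sym^jV^*\otimes H^j .
\]
Only finitely many $a$ occur. For large $q$, \eqref{eq_Serre} shows that
these pieces, twisted by $H^{-1}$, have no first cohomology. Hence the
sections $z_i^{q-1}x_h^q$ of $H^{-1}$, which are defined over $D_{red}$, lift
to $X_D$.

They lift further to all $X_{D^{(j)}}$. Indeed, by \eqref{eq_conormal} the
obstructions lie in sums of the groups $H^1(\gr^a\otimes H^t)$ with
$t\geq e-1$, and these groups vanish. Add the sections $z_i^{e-1}y_h$ to the
sections just constructed. We obtain sections $t_1,\dots,t_p$ of $H^{-1}$ on
$\fX$. The ideal which they generate contains $\cJ$, and its zero set is
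$\Sigma$. Thus it is an ideal of definition.

{\bf Step 2.} We contract $\Sigma$ to a point. The functions $g_{ih}=z_it_h$
generate the same ideal of definition. Therefore, $\fX$ is a proper adic
formal scheme over the power series ring $R=\C[[g_{ih}]]$, and $H$ is ample
on its closed fiber. By Grothendieck's existence theorem
(\cite[5.1.4, 5.4.5]{EGA}), $\fX$ is the completion of a projective
$R$-scheme $\widehat X$. The bundle $H$ is relatively ample on $\widehat X$,
and the sections of its powers on $\fX$ come from $\widehat X$. All closed
points of $\widehat X$ lie in the closed fiber, so $\widehat X$ is regular
and connected.

Over a non-closed point of $\Spec R$, one of the functions $g_{ih}=z_it_h$ is
invertible. Then $z_i$ trivializes the ample bundle $H$ on the fiber, and the
fiber is finite. Consider the Stein factorization
$\widehat X\to\Spec\widehat A\to\Spec R$. The ring $\widehat A$ is complete,
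local and normal, with residue field $\C$. The map
$\widehat X\to\Spec\widehat A$ is an isomorphism over the punctured spectrum,
which is therefore regular.

By Theorem \ref{thm_Artin} (a) and (b), we have
$\widehat X=X_A\otimes_A\widehat A$ for a proper algebraic space $X_A$ over
$A$. The space $X_A$ is the limit of a system of smooth algebraic spaces with
\'etale transition maps. Let $K$ be its canonical bundle. The completion of
$K$ is $K_\fX$.

{\bf Step 3.} We approximate $\pi$ and $v$. Since $W$ is affine over $P$, it
is a closed subscheme in the total space of a finite sum of powers of $H$.
Thus $\pi$ is given by sections of powers of $H$ which satisfy polynomial
relations. It follows that $\pi$, and then also $v$, come from $\widehat X$.

Consider the functor which associates with an $A$-algebra $A'$ the set of
pairs $(\pi',v')$, where $\pi':X_A\otimes_AA'\to W$ is a morphism over $\C$,
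and $v'$ is a section of $K\otimes\pi'^*(K_W^{-1}\otimes H^{-m})$ on
$X_A\otimes_AA'$. This functor commutes with filtered colimits, and $(\pi,v)$
is an $\widehat A$-point of it. By Theorem \ref{thm_Artin} (c), there is an
$A$-point $(\pi',v')$ which agrees with $(\pi,v)$ on the $(L+2)$-th
neighbourhood of $\Sigma$.

In particular, $\pi'$ is smooth along $\Sigma$, and $v'$ does not vanish
there. The bundle $\pi'^*H$ is ample on the closed fiber, so $X_A$ is a
projective scheme over $A$. All these data are defined over a finitely
generated stage of the henselization. This gives a quasi-projective variety
containing $\Sigma$. Let $X$ be its open subset where $\pi'$ is smooth and
$v'\neq0$. Then $X\to W$ is the required family.
\end{proof}

\section{Non-vanishing of the characteristic classes}

\subsection{Relative de Rham cohomology}

\begin{theorem}\label{thm_dR}
For any $M\geq1$ and $w_0\geq0$ there is a unimodular family, with smooth
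quasi-projective base $S$ and total space, such that
\[
\chi:\ \bigoplus_{k\leq M,\ w\leq w_0}H^k(\hg)_w
\longrightarrow H^*_{dR}(\Fr/S)
\]
is injective.
\end{theorem}

\begin{proof}
The space on the left is finite-dimensional. Choose $L$ so large that
Claim \ref{cl_finite}, for $T=D^\times$, applies to cocycles representing a
basis of it. Let $X\to W$ be given by Proposition \ref{prop_alg}, and
consider the unimodular family $X^\times\to S=W^\times$. Restrict it to
$D^\times$ and evaluate along $\sigma$. By Claim \ref{cl_finite}, this takes
$\chi(c)$ to $c(X_D)$. By Corollary \ref{cor_D}, the latter map is injective
on each $H^k(\hg)_w$. Different weights go to different summands of
$H^k(D^\times,\cO)$.
\end{proof}

\subsection{Singular cohomology}

Let $\mu$ be a holomorphic form of top degree $d$ on a smooth base $S$.
Multiplication by $\mu$ is a morphism of complexes
$\Omega^*_{\Fr/S}[-d]\to\Omega^*_{\Fr}$. Thus $\mu\wedge\chi(c)$ is a class
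in $H^{d+k}(\Fr,\C)$.

\begin{theorem}\label{thm_top}
Let $c\in H^k(\hg)_w$ be non-zero, $k>0$. Then there exist a unimodular
family, with smooth quasi-projective base $S$ and total space, and a nowhere
vanishing algebraic top form $\mu$ on $S$, such that $\mu\wedge\chi(c)\neq0$
in $H^{\dim S+k}(\Fr,\C)$.
\end{theorem}

\begin{proof}
We apply the construction with $M=k$ and $w_0\geq w$, and find a compact
cycle on which the integral of $\mu\wedge c(\theta)$ is non-zero.

{\bf Step 1.} The scheme $D$ is projective of dimension $M$, with dualizing
sheaf $K_Z(D)|_D$. By Corollary \ref{cor_D} and Serre duality, there is
\[
\lambda\in H^0(D,K_Z(D)\otimes H^{-w})\qquad\text{with}\qquad
\langle\lambda,c(X_D)\rangle\neq0 .
\]
Since $Z$ is affine over $P$, some coherent $\cO_P$-submodule of $K_Z(2D)$
surjects onto $K_Z(2D)|_D$. For large $e$, Serre's theorem shows that all
sections of $K_Z(2D)\otimes H^{e-w}$ on $D$ extend to $Z$. We choose such an
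$e$ in Subsection \ref{sub_W}, and let $\lambda_i$ be an extension of
$f_i\lambda$.

The section $\tilde\lambda=s^{-1}\sum y_i\lambda_i$ of $K_Z(D)\otimes H^{-w}$
is regular on $W$ and restricts to $\lambda$ on $D$. Indeed, locally
$\lambda_i=f_i\lambda'+sh_i$, where $\lambda'$ extends $\lambda$, and
\eqref{eq_W} gives $\tilde\lambda=\lambda'+\sum y_ih_i$. By adjunction,
$K_W=K_Z(D)\otimes H^{er}$. Hence
\[
\mu_1=\frac{\tilde\lambda}{y_1\cdots y_r}
\]
is a meromorphic top form on $W$ with values in $H^{-w}$. Its residue along
$D$ is $\lambda$.

{\bf Step 2.} Take $X\to W$ as in the proof of Theorem \ref{thm_dR}. Let
$J^l_H\to W$ be the scheme of $l$-jets of volume-preserving charts from the
fibers of $V_H$ to the fibers of $X$. Its pullback to $W^\times$ is $J^l$,
and $c(\theta)$ descends to a closed relative form on $J^l_H$ with values in
$H^w$.

The map $J^l_H\to W$ is a submersion. Therefore $\sigma$ extends to a
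$C^\infty$ section over a neighbourhood $U$ of $D$ in the classical topology.
Taking the $(0,p)$-part of the pullback of a relative $p$-form, we obtain a
morphism from $\sigma^{-1}\Omega^*_{J^l_H/W}$ to the Dolbeault complex of
$U$. Both complexes are resolutions of $\cO_U$, the first one by the
holomorphic Poincar\'e lemma. The first one also maps to the resolution $Q_L$
of $\cO_D$ from Lemma \ref{lem_Poincare}. It follows that
\[
\gamma=\big(\sigma^*c(\theta)\big)^{0,M}
\]
is $\bar\partial$-closed, and that its class in $H^M(U,H^w)$ restricts to
$c(X_D)$.

Fix a Hermitian metric on $H$, and shrink $U$. For small generic
$\epsilon_i>0$, the tube $\Gamma=\{|y_i|=\epsilon_i,\ i=1,\dots,r\}\subset U$
is a compact oriented manifold of real dimension $2M+r$. The residue formula
for the Serre pairing on the complete intersection $D$ (see \cite{CH} and
\cite[Chapter 5]{GH}) gives
\[
\int_\Gamma\sigma^*\big(\mu_1\wedge c(\theta)\big)
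=\int_\Gamma\mu_1\wedge\gamma
=\mathrm{const}\cdot\langle\lambda,c(X_D)\rangle\neq0 .
\]
The first equality holds because $\mu_1$ has top holomorphic degree.

{\bf Step 3.} We remove the twist and the zeros of $\mu_1$. Suppose that we
replace the base by a $\C^*$-bundle over it, multiply the top form by the
invariant form $du/u$ of the fibers, and replace the cycle by its unit circle
bundle. Then the integral is multiplied by $\pm2\pi i$.

Remove the divisor $\{y_1\cdots y_r=0\}$ from $W$. Apply the above operation
first to the $\C^*$-bundle $W^\times\to W$, and then to the $\C^*$-bundle of
non-zero top forms on the new base. We obtain a unimodular family over a
smooth quasi-projective base $S'$, a regular top form $\mu'$ on $S'$, and a
compact cycle $\Gamma'$ in the jet bundle with
$\int_{\Gamma'}\mu'\wedge c(\theta)\neq0$. In addition, $S'$ has a nowhere
vanishing top form $\mu_0$. Put
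\[
S=\{(p,u)\in S'\times\C^*:\ \mu'(p)+u\mu_0(p)\neq0\},\qquad
\mu=(\mu'+u\mu_0)\wedge\frac{du}{u}.
\]
Then $\mu$ vanishes nowhere. For large $\varrho$, the cycle
$\Gamma'\times\{|u|=\varrho\}$ lies over $S$. The integral of
$\mu\wedge c(\theta)$ over it is
$\pm2\pi i\int_{\Gamma'}\mu'\wedge c(\theta)\neq0$. Since $J^l\to\Fr$ is a
homotopy equivalence, the theorem follows.
\end{proof}

\subsection{Families of symplectic surfaces}

Now let $m=2$, so that a unimodular family is a family of holomorphically
symplectic surfaces. We need the following computations, complexified.

\begin{theorem}[\cite{GKF}; {\cite[Theorems 1 and 2]{KM2}}]\label{thm_GKF}
The space $H^k(\hg,\mathfrak{sl}_2)_8$ is zero for $k\neq7$, and is spanned
by a non-zero class $\GKF$ for $k=7$. Moreover, $\GKF=\eta\wedge\omega$ for a
class $\eta\in H^5(\hg^0,\mathfrak{sl}_2)$ of weight 10.
\end{theorem}

The restriction of $\theta$ to the fibers of $J^l\to X$ takes values in
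$\hg^0$. The relative de Rham complex of $J^l/SL_2$ over $X$ computes
$H^*(X,\cO_X)$. This defines Kontsevich's class
$\chi(\eta)\in H^5(X,\cO_X)$.

\begin{corollary}\label{cor_GKF}
There exist a smooth family $X\to S$ of holomorphically symplectic surfaces,
with $X$ and $S$ smooth and quasi-projective, and a volume form $\mu$ on $S$,
such that $\mu\wedge\chi(\GKF)\neq0$ in $H^{\dim S+7}(X,\C)$. For this
family, $\chi(\GKF)\in H^7_{dR}(X/S)$ and $\chi(\eta)\in H^5(X,\cO_X)$ are
non-zero as well.
\end{corollary}

\begin{proof}
Consider the Hochschild--Serre spectral sequence
\[
E_2^{p,q}=H^p(\hg,\mathfrak{sl}_2)_8\otimes H^q(\mathfrak{sl}_2)
\ \Longrightarrow\ H^{p+q}(\hg)_8 .
\]
By Theorem \ref{thm_GKF} it is concentrated in the column $p=7$. Hence $\GKF$
has non-zero image in $H^7(\hg)_8$. Apply Theorem \ref{thm_top} to this
image. The class $\mu\wedge\chi(\GKF)$ is non-zero on $X$, because its
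pullback to $\Fr$ is non-zero. Therefore $\chi(\GKF)\neq0$.

The form $\omega(\theta)$ is the pullback of the relative symplectic form
$v$. Thus $\chi(\GKF)$ is the image of $\chi(\eta)$ under the map induced by
$v:\cO_X[-2]\to\Omega^*_{X/S}$, and $\chi(\eta)\neq0$.
\end{proof}

\begin{remark}\label{rem_Haefliger}
Let $\Gamma_{d,2}$ be the groupoid of germs of biholomorphisms
\[
(s,x)\mapsto(f(s),g(s,x))\quad\text{of }\ \C^d\times\C^2,\qquad
\det Df=\det D_xg=1 .
\]
The closed invariant form $ds_1\wedge\dots\wedge ds_d\wedge\GKF(\theta)$
defines a class in the cohomology $H^{d+7}(B\Gamma_{d,2},\C)$ of Haefliger's
classifying space. The manifold $X$ of Corollary \ref{cor_GKF} has an atlas
with transition maps in $\Gamma_{d,2}$, where $d=\dim S$. Hence this class is
non-zero. For $d=0$ the same formula gives the GKF class of transversely
holomorphic symplectic foliations of codimension two.
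\end{remark}

\begin{question}
What is the least $d$ for which the class of Remark \ref{rem_Haefliger} is
non-zero?
\end{question}

\end{document}
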